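# Coherence of one-relator algebras: a sharp counterexample to Piontkovski's conjecture, and the irreducible case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piontkovski conjectured that every graded algebra with one defining relation is graded coherent. We show that $k\langle x,y\rangle/(x^4-xyxy)$ is a counterexample over every field. The degree is optimal: the conjecture holds for cubic relations. We also prove the conjecture for domains. More generally, a one-relator algebra whose relation has irreducible leading form is coherent and embeds in a division ring. Finally, we disprove the coherence conjectures of Bondal and Minamoto in global dimension three, the remaining open dimension.

## 1. Introduction

Let $k$ be any field, and let $F=k\langle x_1,\dots,x_n\rangle$ be graded by giving the generators positive degrees. A nonconstant element of $F$ is *irreducible* if it is not a product of two nonconstant elements. The *leading form* of an element is its homogeneous component of highest degree.

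A ring is *right coherent* if its finitely generated right ideals are finitely presented. A graded ring is *right graded coherent* if this holds for homogeneous right ideals.

**Conjecture** (Piontkovski [Pi, Conjecture 1.1]). *If $f$ is homogeneous, then $F/(f)$ is graded coherent.*

### Previous results

The conjecture is the algebra analogue of Baumslag's conjecture on one-relator groups. Jaikin-Zapirain and Linton [JL] proved Baumslag's conjecture, and also the coherence of one-relator group algebras in characteristic zero. They record the graded statement as a conjecture and refer to [Pi] for partial results.

Piontkovski proved the conjecture for quadratic relations, and for algebras having a noetherian quotient by a strongly free set. The latter include the regular algebras of global dimension two. The monomial case is also known, and non-coherent algebras with two relations exist; see [Pi]. Minamoto [Mi] and Chan–Nyman [CN] developed a representation-theoretic approach to the regular quadratic case. Coherence criteria for enveloping algebras appear in [KM].

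A connected graded algebra $C$ is *regular of dimension $e$* if it has global dimension $e$ and, on both sides, $\operatorname{Ext}^*_C(k,C)$ is one-dimensional and concentrated in cohomological degree $e$. No growth condition is imposed. Bondal conjectured that regular algebras are graded coherent [Pi]. Minamoto conjectured the same for higher preprojective algebras; see also [HIO, Question 4.37]. Both statements hold in dimension at most two. Gélinas [Ge] disproved both in every dimension at least four and left dimension three open.

### New results

**Theorem A.** *Let $d\ge4$ and $\deg x=\deg y=1$. The algebra*
$$A=k\langle x,y\rangle/(x^d-xy^{d-3}xy)$$
*has global dimension two and is left graded coherent, but its right ideal $x^2A$ is not finitely presented. Thus Piontkovski's conjecture is false.*

**Theorem B.** *Let $f\in F$, not necessarily homogeneous, have irreducible leading form. Then $A=F/(f)$ embeds in a division ring, has global dimension at most two, and is left and right coherent.*

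*If $f$ is homogeneous, the module of relations among $b$ homogeneous elements of $A$, not all zero, is free of rank at most $b-1$.*

**Corollary.** *Every graded one-relator domain is coherent and graded coherent. The enveloping algebra of every finitely generated one-relator Lie algebra is coherent.*

Indeed, a factorization of a homogeneous $g$ gives zero divisors in $F/(g)$, which proves the first assertion. The leading form $g$ of a nonzero Lie polynomial is a Lie polynomial. Then $F/(g)$ is an enveloping algebra, hence a domain, so $g$ is irreducible.

**Theorem C.** *If the generators have degree one and $f$ is homogeneous of degree at most three, then $F/(f)$ is left and right graded coherent.*

So for algebras generated in degree one, the conjecture holds for all relations of degree $d$ exactly when $d\le3$. We do not classify the reducible relations of higher degree that give coherent algebras.

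**Theorem D.** *There is a Koszul regular algebra of dimension three that is not right graded coherent. There is a $2$-representation infinite algebra whose preprojective algebra is not right graded coherent.*

### Method

The noncommutative symmetric algebras of [CN] are $\mathbb Z$-indexed algebras over division rings with one quadratic relation at each index. Chan and Nyman read the relation, through the Euler sequence, as a rule that moves a representation of a hereditary algebra one step along $\mathbb Z$. They deduce coherence from this process.

We apply the same idea to a relation of degree $d$. Any $d$ consecutive indices carry no relation, so they give a hereditary algebra, and the relation says how to extend a representation by one step. For irreducible relations, a generic representation extends indefinitely in both directions. This yields Theorem B. The main case of Theorem C is a variant of the Kronecker reflection used in [CN]. In Theorem A, one extra relation is carried forward forever and periodically creates a new syzygy.

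The parameter spaces in Section 4 are matrix versions of the truncated point schemes of [ATV]. Deducing coherence from a division ring of flat dimension at most one is the method of [JL]. The embedding in Theorem B is an analogue of the Lewin–Lewin theorem for group algebras [LL].

## 2. A homological criterion

Unadorned tensor products are over $k$. Let $V$ be the span of the generators. For $a\in F$ without constant term, define $a_i$ and $a^i$ by
$$a=\sum_i x_ia_i=\sum_i a^ix_i.$$

Let $f$ have degree $d>0$ and leading form $g$, and put $A=F/(f)$. Let $\partial:F\to F\otimes V\otimes F$ send a word $w$ to the sum of $w'\otimes x_i\otimes w''$ over all factorizations $w=w'x_iw''$. There is a standard exact sequence of bimodules (see [Di])
$$0\to Z\to A\otimes A\xrightarrow{\beta}A\otimes V\otimes A\to A\otimes A\to A\to0.\tag{1}$$
Here $\beta(a\otimes b)=a(\partial f)b$ and $Z=\ker\beta$. The next map is $a\otimes v\otimes b\mapsto av\otimes b-a\otimes vb$, and the last is multiplication.

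All terms other than $Z$ are free on each side. Hence (1) splits on each side and $Z$ is projective on each side. If $Z=0$, tensoring (1) with any module shows that $A$ has global dimension at most two on both sides.

Suppose for the moment that $f$ is homogeneous. For a right module $M$, let $\mu:M\otimes V\to M$ be multiplication and put
$$\rho(m)=\sum_i mf^i\otimes x_i,\qquad \mathfrak a=\{a\in A:af^i=0\text{ for all }i\}.$$
Applying $-\otimes_Ak$ to (1) gives a projective resolution of ${}_Ak$, and therefore
$$\operatorname{Tor}_1^A(M,k)=\ker\mu/\operatorname{im}\rho,\qquad \operatorname{Tor}_2^A(M,k)=\ker\rho/M\mathfrak a.\tag{2}$$
If $Z=0$, then $\mathfrak a=0$. By minimal graded resolutions, a finitely generated homogeneous right ideal $I$ is finitely presented if and only if $\operatorname{Tor}^A_2(A/I,k)$ is finite-dimensional.

Now let $f$ be arbitrary again. Let $D$ be a division $k$-algebra with a $k$-automorphism $\sigma$. Write $Q=D((t^{-1};\sigma))$ for the division ring of series $\sum_{j\le N}c_jt^j$, where $tc=\sigma(c)t$.

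Call a $k$-algebra map $\varphi:A\to Q$ *filtered* if $\deg_t\varphi(x_i)\le\deg x_i$ for all $i$. Such a map determines a graded homomorphism $\bar\varphi:F\to D[t^{\pm1};\sigma]$, which sends $x_i$ to the term of $\varphi(x_i)$ of degree $\deg x_i$.

**Lemma 1.** *Suppose that $\varphi$ is filtered and $\bar\varphi(g_i)\ne0$ for some $i$.*

1. *We have $Z\otimes_AQ=0$, and $\operatorname{Tor}^A_2(M,Q)=0$ for every right module $M$.*
2. *If $I$ is a right ideal and $0\to P\to A^b\to I\to0$ is exact, then $\dim_Q(P\otimes_AQ)\le b$. The inequality is strict if $\varphi(I)\neq0$.*
3. *If $f$ is homogeneous, then $Z=0$ and $A$ is right graded coherent.*

*The mirror statements hold if $\bar\varphi(g^i)\ne0$ for some $i$.*

*Proof.* Consider the map $\beta_M:M\otimes Q\to M\otimes V\otimes Q$ induced by $\beta$. Expand in powers of $t$, giving $M$ degree zero and $V$ its usual grading. Let $\eta\neq0$ have top component $\eta_j\in M\otimes Dt^j$.

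The only terms of $\partial f$ contributing to degree $j+d$ of $\beta_M(\eta)$ come from words of $g$, with empty prefix $w'$. That component is therefore the image of $\eta_j$ under
$$m\otimes q\longmapsto\sum_i m\otimes x_i\otimes\bar\varphi(g_i)q.$$
This map is injective, so $\beta_M$ is injective. Since $\operatorname{Tor}_2^A(M,Q)$ is a quotient of $\ker\beta_M$, and $Z\otimes_AQ=\ker\beta_A$, part 1 follows.

For part 2, we have $\operatorname{Tor}_1^A(I,Q)=\operatorname{Tor}^A_2(A/I,Q)=0$. Thus
$$0\to P\otimes_AQ\to Q^b\to I\otimes_AQ\to0$$
is exact, and $I\otimes_AQ$ maps onto $\varphi(I)Q$.

For part 3, recall that bounded-below graded projective modules over a connected graded algebra are free. Part 1 therefore gives $Z=0$, so $A$ has global dimension at most two. If the generators of $I$ are homogeneous, $P$ is then graded and projective, hence free. It has finite rank by part 2. ∎

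## 3. Proof of Theorem A

For $f=x^d-xy^{d-3}xy$ we have
$$\rho(m)=mx^{d-1}\otimes x-mxy^{d-3}x\otimes y.$$
The map $x,y\mapsto t\in k((t^{-1}))$ kills $f$ but not $x^{d-1}$. By the mirror form of Lemma 1, $A$ is left graded coherent and $Z=0$. The global dimension is exactly two, since (2) gives $\operatorname{Tor}^A_2(k,k)=k$.

Let $M=A/x^2A$ and consider the words
$$w_i=x\,(y^{d-3}x^{d-1})^i,\qquad i\ge0.$$

*Each $w_i$ is nonzero in $M$.* The word $w_i$ does not begin with $x^2$, and it contains neither $x^d$ nor $yxy$. In particular it contains neither word of $f$. So the coefficient of $w_i$ is zero in every element of $x^2F+FfF$.

*Each $w_ix$ is zero in $M$.* This is clear for $i=0$. Suppose $w_ix=0$. Write $w_i=w'x$ and put $v=w_iy^{d-3}$. In $M$ we have
$$vxy=w'\,xy^{d-3}xy=w'x^d=w_ix^{d-1}=0.$$
Since $d\geq4$, it follows that
$$w_{i+1}x=vx^d=vxy^{d-3}xy=(vxy)\,y^{d-4}xy=0.$$

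Thus the $w_i$ are nonzero elements of $\ker\rho$ of distinct degrees. Since $\mathfrak a=0$, formula (2) shows that $\operatorname{Tor}_2^A(M,k)$ is infinite-dimensional. Hence $x^2A$ is not finitely presented. ∎

## 4. Generic representations

**Proposition 2.** *Suppose that the leading form $g$ of $f$ is irreducible and $g\notin V$. There are filtered maps*
$$\varphi_s:A\to Q_s=D_s((t^{-1};\sigma_s)),\qquad s\geq1,$$
*such that every homogeneous $a\in F\setminus(g)$ satisfies $\bar\varphi_s(a)\ne0$ for all sufficiently large $s$.*

We use the following consequence of theorems of Cohn and Amitsur.

**Rank theorem.** *Let $k$ be algebraically closed. If a matrix $G$ over $F$ is not the product of a column and a row, then, for some $r$, some substitution of $r\times r$ matrices over $k$ for the generators gives $G$ rank at least $2r$.*

Indeed, the inner rank of a matrix over $F$ equals its rank over the free skew field. So $G$ has a $2\times2$ submatrix that is invertible over that skew field. Such a submatrix is invertible at some tuple of matrices. See [Co, Chapter 7] and [Am], or the account in [GGOW].

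### Step 0. Reductions

We first reduce to generators of degree one. Put $e_i=\deg x_i$. Define a graded map $\iota$ to a free algebra on new letters of degree one by
$$\iota(x_i)=x_{i,1}\cdots x_{i,e_i}.$$
It has an ungraded retraction $\pi$, sending $x_{i,1}$ to $x_i$ and all other letters to $1$. In particular, $a\notin(g)$ implies $\iota(a)\notin(\iota g)$. So it suffices to treat $\iota f$, provided that $\iota g$ is irreducible.

Suppose $\iota g=uv$ with $u,v$ nonconstant. Both factors are homogeneous, so the words of $\iota g$ are exactly the products of a word of $u$ and a word of $v$. Every word of $u$ starts with some $x_{i,1}$, so $\pi(u)$ has no constant term. Irreducibility of $g$ forces $\pi(v)\in k^\times$.

Some word of $v$ is therefore $x_{i,l}\cdots x_{i,e_i}$ with $l\ge2$. Every word of $u$ must then end in $x_{i,l-1}$. Hence every word of $v$ begins with, and by length equals, $x_{i,l}\cdots x_{i,e_i}$. This gives $g\in Fx_i$, so $g\in kx_i$, a contradiction.

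We may thus assume that the generators have degree one and $d\ge2$. Irreducibility now says that the tensor $g\in F_j\otimes F_{d-j}$ has rank at least two for $0<j<d$. This condition, and non-membership in $(g)$, are preserved by field extension. So we may also assume that $k$ is algebraically closed.

### Step 1. Varieties of admissible sequences

Let $E=M_r(k)$. For $p_1,\dots,p_m\in E^n$ and $a\in F_m$, define $a(p_1,\dots,p_m)\in E$ by linear extension of
$$x_{i_1}\cdots x_{i_m}\longmapsto p_{1,i_1}\cdots p_{m,i_m}.$$
Call $(p_1,\dots,p_d)$ *admissible* if

- $g(p_1,\dots,p_d)=0$;
- the block row $\big(g^i(p_1,\dots,p_{d-1})\big)_i$ has rank $r$;
- the block column $\big(g_i(p_2,\dots,p_d)\big)_i$ has rank $r$.

Let $X_m=X_m(r)$ be the locally closed subscheme of $(E^n)^m$ defined by requiring every $d$ consecutive terms to be admissible. For $m<d$ it is the whole affine space.

Consider the projection $X_{m+1}\to X_m$ that forgets the last term, where $m\geq d-1$. The new equation is
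$$\sum_i g^i(p_{m-d+2},\dots,p_m)\,p_{m+1,i}=0.$$
Over the open subset of $X_m$ where the coefficient row has rank $r$, this defines a vector bundle, and $X_{m+1}$ is open in that bundle. The same holds for the projection that forgets the first term, using the column. Consequently each $X_m$ is smooth, it is irreducible if nonempty, and both projections are open maps.

We show that the $X_m$ are nonempty for suitable $r$. Write $g=\sum x_iG_{ij}x_j$. A factorization of $G$ as a column times a row would factor $g$. By the rank theorem, for some $r=r_0$ there are $p_2=\dots=p_{d-1}$ for which $H=G(p_2,\dots,p_{d-1})$ has rank at least $2r$. (For $d=2$, $G$ is a scalar matrix.)

Choose independent $r$-dimensional subspaces $W_1,W_2$ of $\operatorname{im}H$. Choose an $rn\times r$ matrix $v$ with $\operatorname{im}(Hv)=W_1$. Choose an $r\times rn$ matrix $u$ that kills $W_1$ and is injective on $W_2$. Then $uHv=0$, while $uH$ and $Hv$ have rank $r$. Taking $p_1$ and $p_d$ to be the blocks of $u$ and $v$ gives a point of $X_d$.

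For $m\geq d$ we have $X_{m+1}=X_m\times_{X_{d-1}}X_d$. Inductively, both factors have nonempty open image in the affine space $X_{d-1}$. These images meet, so $X_{m+1}$ is nonempty.

Block direct sums preserve admissibility. Thus $X_m(r)$ is nonempty for every $m$ and every positive multiple $r$ of $r_0$, and both projections are dominant. From now on $r$ denotes such a multiple.

### Step 2. The varieties satisfy no further relations

**Lemma 3.** *If $a\in F_m$ vanishes on $X_m(r)$ for every $r$, then $a\in(g)$.*

*Proof.* For $m<d$, scalar substitutions show that $a=0$. Let $m\ge d$ and use induction on $m$.

Choose $r$ and $p\in X_m(r)$ so that the kernel of
$$F_{m-1}\to E,\qquad b\mapsto b(p_2,\dots,p_m)\tag{3}$$
has the least possible dimension. Taking direct sums of points intersects these kernels. So an element $b$ of this kernel vanishes on the image of $X_m(r')\to X_{m-1}(r')$ for every $r'$. These images are dense. By induction, the kernel of (3) is contained in $(g)$.

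Near $p$, the smooth scheme $X_m$ is defined by the $E$-valued equations
$$\gamma_j=g(p_{j+1},\dots,p_{j+d})=0,\qquad 0\le j\le m-d.$$
Since $a$ vanishes on $X_m$, its differential at $p$ vanishes on the common kernel of the differentials of the $\gamma_j$. Hence
$$\mathrm da=\sum_j\theta_j\circ \mathrm d\gamma_j\qquad\text{for some }\theta_j\in\operatorname{End}_k(E).$$

Identify $\operatorname{End}_k(E)$ with $E\otimes E$, where $u\otimes v$ acts by $e\mapsto uev$. Likewise identify $\operatorname{Hom}_k(E^n,E)$ with $E\otimes V\otimes E$. Composition becomes
$$(u\otimes v)\circ(b\otimes x_i\otimes c)=ub\otimes x_i\otimes cv.$$
Writing $\partial_l$ for the derivative at $p$ with respect to $p_l$, we obtain
$$\partial_la=\sum_{j:\ j<l\le j+d}\theta_j\circ\partial_l\gamma_j.\tag{4}$$

Let $S_l\subseteq E$ be the image of $F_{m-l}$ under evaluation at $(p_{l+1},\dots,p_m)$. Then $\partial_la\in E\otimes V\otimes S_l$. Moreover, if $\theta_j\in E\otimes S_{j+d}$ and $j<l\le j+d$, then $\theta_j\circ\partial_l\gamma_j\in E\otimes V\otimes S_l$.

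We prove $\theta_j\in E\otimes S_{j+d}$ by descending induction on $j$. Take $l=j+d$ in (4). Only indices at least $j$ occur, so the preceding remarks give
$$\theta_j\circ\partial_{j+d}\gamma_j\in E\otimes V\otimes S_{j+d}.$$
This element is $(\alpha\otimes1)(\theta_j)$, where
$$\alpha:E\to E\otimes V,\qquad \alpha(u)=\sum_i u\,g^i(p_{j+1},\dots,p_{j+d-1})\otimes x_i.$$
The row condition makes $\alpha$ injective. Therefore $\theta_j\in E\otimes S_{j+d}$.

Finally take $l=1$ in (4):
$$\sum_i1\otimes x_i\otimes a_i(p_2,\dots,p_m)=\theta_0\circ\sum_i1\otimes x_i\otimes g_i(p_2,\dots,p_d).$$
Apply to the first tensor factor a linear functional $\lambda$ with $\lambda(1)=1$. The element $(\lambda\otimes1)(\theta_0)\in S_d$ is the value of some $q\in F_{m-d}$. So each $a_i-g_iq$ lies in the kernel of (3), hence in $(g)$. It follows that
$$a=gq+\sum_ix_i(a_i-g_iq)\in(g).\qquad∎$$

By taking direct sums once more, we conclude that an element of $F_m\setminus(g)$ is not identically zero on $X_m(r)$ for all sufficiently large $r$.

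### Step 3. Passing to a division ring

Fix $r$. Choose a field $K\supseteq k$ and a central division $K$-algebra $\Delta$ of degree $r$. For example, take the division ring of fractions of $k(u_1,\dots,u_r)[z;\tau]$, where $\tau$ permutes the $u_i$ cyclically. Recall that a finite-dimensional central division algebra remains a division algebra under purely transcendental extension of its centre.

Regard $\Delta$ as an affine space over $K$, and define $X_m^\Delta$ as in Step 1 with $\Delta$ in place of $E$. The rank conditions are read as surjectivity of the linear maps
$$\xi\mapsto\sum_i g^i(p_1,\dots,p_{d-1})\xi_i,\qquad \xi\mapsto\sum_i\xi_i\,g_i(p_2,\dots,p_d).$$
Over $\bar K$, this scheme and its evaluation maps become those of $X_m(r)$. So $X_m^\Delta$ is geometrically integral and both projections are dominant. The vector bundle description holds over $K$.

Let $L_0$ be the union of the function fields $K(X^\Delta_m)$ under the maps forgetting the last term. It is purely transcendental over $K$. The maps forgetting the first term induce a $K$-embedding $\sigma:L_0\to L_0$. Let $L$ be the direct limit of
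$$L_0\xrightarrow{\sigma}L_0\xrightarrow{\sigma}\cdots.$$
Then $\sigma$ extends to an automorphism of $L$, and so of $D=\Delta\otimes_KL$. The ring $D$ is a directed union of copies of $\Delta\otimes_KL_0$, so it is a division ring.

The generic points give $p_1,p_2,\ldots\in D^n$ with $p_j=\sigma^{j-1}(p_1)$. Use this formula to define $p_j$ for all $j\in\mathbb Z$. Every $d$ consecutive terms are admissible. The graded homomorphism
$$\psi:F\to D[t^{\pm1};\sigma],\qquad x_i\mapsto p_{1,i}\,t$$
sends $a\in F_m$ to $a(p_1,\dots,p_m)t^m$. Thus $\psi(a)=0$ exactly when $a$ vanishes on $X_m(r)$. In particular $\psi(g)=0$.

### Step 4. The lower-order terms

We enlarge $L$ and construct a filtered map $\varphi:A\to D((t^{-1};\sigma))$ with $\bar\varphi=\psi$. For homogeneous $f$, the map $\psi$ itself will do.

Suppose $y_i=p_{1,i}t+(\text{lower terms})$ satisfy $\deg_t f(y)\le d-\nu$, where $\nu\ge1$. For $\nu=1$, take $y_i=p_{1,i}t$. Replacing $y_i$ by $y_i+\xi_it^{1-\nu}$ preserves this bound and adds
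$$\sum_{l=1}^d g(p_1,\dots,p_{l-1},\,\sigma^{l-1}\xi,\,p_{l+1-\nu},\dots,p_{d-\nu})$$
to the coefficient of $t^{d-\nu}$. To cancel that coefficient we must solve an equation
$$T_0(\xi)+T_1(\sigma\xi)+\dots+T_{d-1}(\sigma^{d-1}\xi)=c.\tag{5}$$
Here $c\in D$ and the maps $T_l:D^n\to D$ are $L$-linear. By admissibility, $T_0$ and $T_{d-1}$ are surjective.

Introduce unknown vectors $\xi^{(j)}$ for $j\in\mathbb Z$, with coordinates taken in a $K$-basis of $\Delta^n$. Extend $\sigma$ to the polynomial ring over $L$ in these coordinates by $\xi^{(j)}\mapsto\xi^{(j+1)}$. Impose the equation $\sum_lT_l(\xi^{(l)})=c$ and all its translates under $\sigma^{\mathbb Z}$.

This system of linear equations is consistent. Indeed, set $\xi^{(0)}=\dots=\xi^{(d-2)}=0$ and solve recursively in both directions, using the two surjective end coefficients. The quotient by the system is therefore again a polynomial ring over $L$, and $\sigma$ acts on it as an automorphism. If $L'$ is its fraction field, then $\Delta\otimes_KL'$ is a division ring in which $\xi^{(0)}$ solves (5).

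Repeat this for $\nu=1,2,\dots$ and replace $L$ by the union of the resulting fields. The $y_i$ converge in $D((t^{-1};\sigma))$ to a solution of $f=0$, which defines $\varphi$.

Let $\varphi_s$ be the map obtained for $r=sr_0$. Steps 2 and 3 show that these maps satisfy Proposition 2. ∎

## 5. Proof of Theorem B

If $g\in V$, the relation eliminates one generator and $A$ is a free algebra. Free algebras embed in division rings and their one-sided ideals are free [Co], so the theorem holds. Assume $g\notin V$ and take the maps $\varphi_s$ of Proposition 2.

Represent a nonzero $a\in A$ by an element of $F$ of least degree. Its leading form is not in $(g)$, since otherwise subtracting an element of $(f)$ would lower the degree. Hence $\varphi_s(a)\ne0$ for all large $s$. It follows that $A$ embeds in a nonprincipal ultraproduct $Q$ of the $Q_s$, which is a division ring.

**Claim.** *Let $P$ be a projective right module with $\dim_{Q_s}(P\otimes_AQ_s)\le c$ for all large $s$. Then $P$ is finitely generated, and $P=0$ if $c=0$.*

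Write $P$ as the image of a column-finite idempotent matrix $e$ acting on a free module $A^{(\Lambda)}$. Every finite submatrix of $e$ has rank at most $c$ over $Q_s$ for large $s$, and hence over $Q$. So at most $c$ columns span the column space of $e$ over $Q$.

These columns are supported on a finite set $\Lambda_0$, which is empty if $c=0$. Since $A\subseteq Q$, every column of $e$ is supported on $\Lambda_0$. Thus $P\subseteq A^{\Lambda_0}$ and $P=e(A^{\Lambda_0})$. This proves the claim.

Choose $i$ with $g_i\ne0$. Since $\deg g_i<d$, we have $g_i\notin(g)$, so Lemma 1 applies to $\varphi_s$ for large $s$. Part 1 of that lemma and the claim give $Z=0$. So $A$ has global dimension at most two.

Now let $I\ne0$ be a right ideal and let $0\to P\to A^b\to I\to0$ be exact. Then $P$ is projective. Part 2 of Lemma 1 gives $\dim_{Q_s}(P\otimes_AQ_s)\le b-1$ for large $s$, so $P$ is finitely generated by the claim. In the homogeneous case, $P$ is graded free and its rank is at most $b-1$.

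The hypothesis is preserved by reversing words, so the same conclusions hold on the left. ∎

## 6. Proof of Theorem C

A linear relation gives a free algebra, and the quadratic case is Piontkovski's theorem [Pi]. Let $f$ be cubic. By passing to opposite algebras, it suffices to prove right graded coherence. By Theorem B we may assume that $f$ is reducible. Then $f$ has one of the forms
$$hx,\qquad uvx,\qquad uh,$$
where $u,v,x$ are nonzero linear forms and $h$ is an irreducible quadratic.

Let $M=A/I$, with $I$ a finitely generated homogeneous right ideal. Since $\operatorname{Tor}_1^A(M,k)$ is finite-dimensional, (2) gives
$$\ker\mu=\operatorname{im}\rho\quad\text{in all large degrees.}\tag{6}$$
It suffices to show that $\ker\rho=M\mathfrak a$ in all large degrees.

### Case 1: $f=hx$

Compose $A\to F/(h)$ with the maps of Proposition 2 for $h$. We have $f_i=h_ix$. If $h_i\ne0$, then $\bar\varphi_s(h_i)\bar\varphi_s(x)\ne0$ for large $s$. Lemma 1 shows that $A$ is right graded coherent.

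### Case 2: $f=uvx$

Here $\rho(m)=muv\otimes x$. In large degrees, (6) has two consequences:

- if $mx=0$, then $m\in Muv$;
- if $my\in Mx$ for a linear form $y\notin kx$, then $m=0$.

Rescale so that each of $u,v$ either equals $x$ or lies outside $kx$. Suppose $muv=0$, with $m$ homogeneous of large degree.

If $v\ne x$, then $mu=0$. For $u\ne x$ this gives $m=0$. For $u=x$ it gives $m\in Mxv$, and $xv\in\mathfrak a$ because $(xv)(xv)=fv$.

If $v=x$, then $mu\in Mux$. For $u\ne x$ this gives $m=0$. For $u=x$, write $mx=m'x^2$. Then $m-m'x\in Mx^2$, so $m\in Mx$. Finally $x\in\mathfrak a$, because $f=x^3$.

### Case 3: $f=uh$

Write $h=\sum_{l=1}^q a_lb_l$, where each of the families $(a_l)$ and $(b_l)$ consists of linearly independent linear forms. Irreducibility gives $q\ge2$. Let $W$ be the span of the $a_l$.

We have $\rho(m)=\sum_l mua_l\otimes b_l$. By (6), there is $j_0$ such that for $j\ge j_0$,
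$$\ker(M_j\otimes V\to M_{j+1})=\Big\{\sum_l ca_l\otimes b_l:\ c\in M_{j-2}u\Big\}.\tag{7}$$

For a subspace $U\subseteq M_j$, put $\delta(U)=\dim U-\dim UW$. The kernel of $U\otimes W\to UW$ has dimension at least $\dim U+\delta(U)$. For $j\geq j_0$, use (7) to choose a subspace $U^-\subseteq M_{j-2}u$ that maps isomorphically onto this kernel under $c\mapsto\sum ca_l\otimes b_l$. Independence of the $b_l$ gives $U^-W\subseteq U$. Hence
$$\dim U^-\ge\dim U+\delta(U),\qquad\delta(U^-)\ge\delta(U).\tag{8}$$

If $\delta(U)>0$, iterating (8) gives a subspace of $M_{j_0}$ of dimension at least $j-j_0$. So for large $j$, every $U\subseteq M_j$ has $\delta(U)\le0$. In particular, **no nonzero element of large degree is killed by $W$.**

Since $(U+U')W=UW+U'W$ and $(U\cap U')W\subseteq UW\cap U'W$, we have
$$\delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U').$$
For large $j$, the subspaces of $M_j$ with $\delta=0$ are therefore closed under sums. Let $R_j$ be the largest one.

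By (8), $R_j^-\subseteq R_{j-1}$ and $\dim R_{j-1}\ge\dim R_j^-\geq\dim R_j$. So $\dim R_j$ is eventually constant, and then $R_{j-1}=R_j^-$. Consequently, for all large $j$,
$$R_jW=R_{j+1},\qquad R_{j+1}\subseteq M_ju.\tag{9}$$

Suppose that $m\in M_j$ and $mu\in R_{j+1}$. By (9), $mu=\sum m_la_l$ with $m_l\in R_j$. By (7),
$$m\otimes u-\sum_lm_l\otimes a_l=\sum_lca_l\otimes b_l$$
for some $c\in M_{j-1}$. In particular $cW\subseteq R_j+km$.

If $c\notin R_{j-1}$, then $\delta(R_{j-1}+kc)\ge0$, contradicting the maximality of $R_{j-1}$. Thus $c\in R_{j-1}$. The displayed equation now gives $m\otimes u\in R_j\otimes V$, so $m\in R_j$.

We have shown that the preimage of $R_{j+1}$ under $u:M_j\to M_{j+1}$ lies in $R_j$. By (9) it maps onto $R_{j+1}$, and $\dim R_j=\dim R_{j+1}$. Therefore **multiplication by $u$ is injective in large degrees.**

The two bold statements show that $\rho$ is injective in large degrees. ∎

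## 7. Proof of Theorem D

Chan and Nyman apply preprojective methods to algebras that need not be finite-dimensional. Here we take the Jacobian algebra attached, as in Keller's Calabi–Yau completion [Ke], to the tensor product of two free algebras. We verify its properties directly.

Let $C$ have eight generators $x_i,y_j,z_{ij}$ of degree one, where $i,j\in\{1,2\}$, and eight relations
$$r_{z_{ij}}=[x_i,y_j],\qquad r_{x_i}=\sum_j[y_j,z_{ij}],\qquad r_{y_j}=\sum_i[z_{ij},x_i].$$
Let $V$ and $R$ be the spans of the generators and of the relations. Let $\omega$ be the sum over $i,j$ of the signed sums of the six permutations of $x_iy_jz_{ij}$. With $v$ running over the generators,
$$\omega=\sum_v v\,r_v=\sum_v r_v\,v.$$
Thus $0\ne\omega\in (V\otimes R)\cap(R\otimes V)$.

**Regularity.** We use the PBW theorem for quadratic algebras [PP, Chapter 4]. It says that if the cubic words avoiding the leading words of the relations are linearly independent in the algebra, then the algebra is Koszul. In that case its quadratic dual has a basis indexed by the words all of whose two-letter subwords are leading words.

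Order words of equal length lexicographically, with
$$y_1>y_2>z_{11}>z_{12}>z_{21}>z_{22}>x_1>x_2.$$
The leading words are $y_jx_i$, $y_1z_{i1}$ and $z_{1j}x_1$. Their only overlap is $y_1z_{11}x_1$. So there are $8^3-2\cdot8^2+1$ cubic words avoiding them, and these span $C_3$. They are independent, because
$$\dim C_3=8^3-2\cdot8^2+\dim\big((V\otimes R)\cap(R\otimes V)\big)\geq 8^3-2\cdot8^2+1.$$
Hence $C$ is Koszul, and its dual has graded dimensions $1,8,8,1$.

Write $\omega=\sum_{v,w}vN_{vw}w$ with $N_{vw}\in V$, and let $\mathbf v$ be the column of generators. Then $r_w=\sum_vvN_{vw}$ and $r_v=\sum_wN_{vw}w$. The Koszul resolution of the right module $k$ is
$$0\to C(-3)\xrightarrow{\mathbf v}C(-2)^8\xrightarrow{N}C(-1)^8\xrightarrow{\mathbf v^T}C\to k\to0.$$
Applying $\operatorname{Hom}_C(-,C)$ to its free part gives the Koszul resolution of the left module $k(3)$, and symmetrically. So $C$ is regular of dimension three.

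**Non-coherence.** Grade $C$ by the number of letters $z_{ij}$. Its degree-zero part is
$$B=k\langle x_1,x_2\rangle\otimes k\langle y_1,y_2\rangle.$$
The non-coherence of $B$ is classical; compare Roos's example in [PS, Theorem 3.3]. We recall the argument.

Let $J$ be the right ideal of $B$ generated by $x_2$, $y_2$ and $x_1-y_1$. Let $e$ be the class of $1$ in $M=B/J$. Induction gives $ex_1^m=ey_1^m$ for all $m$, so these elements are killed by $x_2$ and $y_2$. It follows that $M\cong k[t]$, with $x_1,y_1$ acting as $t$ and $x_2,y_2$ as zero.

Let $X$ and $Y$ be the spans of the $x_i$ and of the $y_j$. The tensor product of the standard resolutions over the two free algebras identifies $\operatorname{Tor}^B_2(M,k)$ with the kernel of
$$M\otimes X\otimes Y\to M\otimes(X\oplus Y),\qquad m\otimes x\otimes y\mapsto mx\otimes y-my\otimes x.$$
This kernel contains the infinite-dimensional space $M\otimes x_2\otimes y_2$. So $J$ is not finitely presented.

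The same three elements define a map $C^3\to C$. Its kernel is graded by $z$-degree, and its degree-zero part is the kernel of $B^3\to B$. If the first kernel were finitely generated over $C$, the second would be finitely generated over $B$. Hence $C$ is not right graded coherent.

**The preprojective algebra.** Minamoto and Mori [MM, Theorem 4.12] prove that the Beilinson algebra of a regular algebra of dimension $e\geq 1$ is quasi-Fano of global dimension $e-1$, that is, $(e-1)$-representation infinite. They also prove that its preprojective algebra has graded module category equivalent to that of the regular algebra. For $C$, the Beilinson algebra is
$$\begin{pmatrix}k&C_1&C_2\\0&k&C_1\\0&0&k\end{pmatrix}.$$
An equivalence preserves finitely generated and finitely presented objects. So the preprojective algebra of this $2$-representation infinite algebra is not right graded coherent. ∎
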